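\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ay}{\mathsf{a}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Depth-aspect subconvexity by counting incidences]
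{Depth-aspect subconvexity for $\rm GL_2\times GL_2$ by counting incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix two cusp forms $f,g$ of level one, each holomorphic or Maass. We give a short proof that
$$
L\left(\frac12,f\otimes g\otimes\chi\right)\ll_{f,g,\eps}p^{7/8}\q^{7/8+\eps}
$$
for every primitive character $\chi$ modulo a prime power $\q=p^\kappa$, $\kappa\ge2$.
This contains Sun's bound $p^{3/4}\q^{15/16+\eps}$. The proof rests on the boundedness of
cusp forms and on an elementary count of incidences between points and lines modulo
$p^{\lceil\kappa/2\rceil}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix two cusp forms $f$ and $g$ for $\SL_2(\Z)$, each of which may be holomorphic or Maass,
and write $\lambda_f(n)$, $\lambda_g(n)$ for their normalized Fourier coefficients.
Given a primitive character $\chi$ modulo a prime power $\q=p^\kappa$, we consider the twisted
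Rankin--Selberg $L$-function
$$
L(s,f\otimes g\otimes\chi)=L(2s,\chi^2)\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)\chi(n)}{n^s},
\qquad \Re(s)>1 .
$$
Its conductor is $\q^4$, so convexity bounds the central value by $\q^{1+\eps}$.
Sun \cite[Theorem 1]{Sun} proved that
\begin{equation}\label{sun}
L\left(\frac12,f\otimes g\otimes\chi\right)\ll_{f,g,\eps}p^{3/4}\q^{15/16+\eps}
\end{equation}
for $\kappa\ge12$. We give a simpler proof, which also yields a better exponent.

\begin{theorem}\label{main}
Let $f$ and $g$ be as above, let $p$ be any prime and let $\kappa\ge2$. Put $\q=p^\kappa$ and
$r=p^{\lceil\kappa/2\rceil}$. Then, for every primitive character $\chi$ modulo $\q$ and every
$\eps>0$,
$$
L\left(\frac12,f\otimes g\otimes\chi\right)\ll_{f,g,\eps}r^{7/4}\q^{\eps}\le p^{7/8}\q^{7/8+\eps}.
$$
In particular, as $p^{1/8}\le\q^{1/16}$, the bound \eqref{sun} holds for all $\kappa\ge2$.
\end{theorem}

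In lower degree the depth aspect was studied by Mili\'cevi\'c \cite{Mil} for $\rm GL_1$, by
Blomer and Mili\'cevi\'c \cite{BM} and Munshi and Singh \cite{MS} for $\rm GL_2$, and by Sun and
Zhao \cite{SZ} for $\rm GL_3$. Sun's proof of \eqref{sun} combines the delta method with Munshi's
conductor lowering \cite{Mun}, two Voronoi summations, stationary phase, Poisson summation and
the analysis of a multiple character sum. By adding a $p$-adic van der Corput estimate,
Zhu \cite{Zhu} obtained $\q^{9/10+\eps}$ for odd $p$. Theorem \ref{main} is sharper than this
when $\kappa$ is even or $\kappa>35$. Shao and Zhang \cite{ShZ} used the delta method for a
hybrid bound. For arbitrary conductors, subconvexity follows from Michel and Venkatesh \cite{MV},
and the work of Humphries and Yang \cite{HY} gives $\q^{31/32+\eps}$.

In the $t$-aspect, the exponent $5/6$ for $L(1/2+it,f\otimes g)$ is implicit in Bernstein and
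Reznikov \cite{BR}, and Blomer, Jana and Nelson \cite{BJN} reached the Weyl exponent $2/3$.
For Weyl bounds in further families of Rankin--Selberg and triple product $L$-functions, see
\cite{MZ,Peng,Wang}. Our aim is brevity, and we do not try to optimize the exponent.

The proof below needs no circle method, summation formula, stationary phase, spectral expansion
or bound towards the Ramanujan conjecture. Character sums enter only through orthogonality.
We quote just two standard facts about automorphic forms. One is the functional equation, in the
form \eqref{FE}. The other is that a cusp form, viewed on $\SL_2(\R)$, is bounded together with
its derivatives. Holomorphic and Maass forms are treated at once, and $p=2$ is not a special case.

\begin{remark}
Several ingredients are borrowed. Bounding an $L$-function through the $L^2$-norm of a product of
automorphic functions is the approach of \cite{BR}, developed further in \cite{MV}. The use of a
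sum of such products is suggested in \cite[\S1.3]{BJN}. The congruence built into our sum
\eqref{F} plays the role of the conductor lowering in \cite{Mun,Sun}, and its pieces are akin to
Nelson's $p$-adic microlocal lifts \cite{Nel}. Lemma \ref{lift} is a familiar property of the
Kirillov model, used in a similar way by Blomer and Harcos \cite{BH}. Lemma \ref{constant} is the
classical computation of the norm of an incomplete Eisenstein series, and \eqref{linear} is the
linear case of Postnikov's formula. Lemma \ref{incidence} is proved by the Cauchy--Schwarz
argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}; related estimates modulo prime powers are
in \cite{CIP}. The step that appears to be new is the reduction to an incidence count in
Sections \ref{orth} and \ref{points}.
\end{remark}

\section{Sketch of the proof}

Suppose in this outline that $\q=r^2$. We regard $f$ and $g$ as bounded functions $\phi$ and
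$\psi$ on $\SL_2(\Z)\backslash\SL_2(\R)$. Let $\phi_j$ and $\psi_j$ be the parts of their Fourier
expansions with $n\equiv j\pmod r$, and let $\phi_j^\chi$ be the twist of $\phi_j$ by $\chi$. The
function
$$
F=\sideset{}{^*}\sum_{j\bmod r}F_j,\qquad F_j=\phi_j^\chi\,\overline{\psi_j},
$$
has level $\q^2$, and its constant term is a smoothed sum of $\lambda_f(n)\lambda_g(n)\chi(n)$.
Here and below a star restricts a sum to units. Writing $\langle\cdot\rangle$ for the mean value,
we get from unfolding, in essence,
$$
|L(1/2,f\otimes g\otimes\chi)|^2\ll\q^{2+\eps}\langle|F|^2\rangle .
$$
The trivial estimate $\langle|F|^2\rangle\ll1$ gives convexity.

On a progression modulo $r$ the character $\chi$ is a multiple of an additive character, so
$\phi_j^\chi$ is a multiple of a translate of $\phi_j$. This has two consequences. First, the
$F_j$ are eigenfunctions of a single lower triangular matrix with distinct eigenvalues, and so
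they are orthogonal. Second, $|F_j|^2$ becomes after a rescaling a product $A(\bu)B(\bv)$, where
$(\bu,\bv)$ runs over the roughly $r^3$ pairs of vectors modulo $r$ with a given determinant.
By Parseval's identity, $A$ and $B$ have bounded mass on each line through the origin. Summing
$A(\bu)B(\bv)$ is therefore like counting incidences between $r$ points and $r$ lines, and there
are $O(r^{3/2+\eps})$ of these. Hence
$$
\langle|F|^2\rangle=\sideset{}{^*}\sum_{j\bmod r}\langle|F_j|^2\rangle
\ll r\cdot\frac{r^{3/2+\eps}}{r^3}\ll\q^{-1/4+\eps},
$$
which saves $\q^{1/8}$ in the central value.

\section{Proof of Theorem \ref{main}}

Implied constants depend at most on $f$, $g$ and $\eps$, and $e(x)=e^{2\pi ix}$. By linearity we
may take $f$ and $g$ to be Hecke eigenforms with $\lambda_f(1)=\lambda_g(1)=1$, so that their
coefficients are real. We may also assume $\q>8$. Then $\chi^2$ is not principal, since
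$\kappa\ge2$. Put
$$
\delta=r^2/\q\in\{1,p\},\qquad
S(N)=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)\chi(n)V\left(\frac nN\right).
$$

\begin{proposition}\label{prop}
There is a nonzero, nonnegative $V\in C_c^\infty(1,2)$, depending only on $f$ and $g$, such that
$$
\int_0^\infty|S(N)|^2\frac{\mathrm dN}{N^2}\ll r^{7/2}\log r .
$$
\end{proposition}

Let us deduce the theorem. By Rankin--Selberg theory (see \cite{Jac} and \cite[\S5.11]{IK}), the
function $L(s)=L(s,f\otimes g\otimes\chi)$ is entire and grows polynomially in vertical strips.
It has a functional equation of degree $4$ and conductor $\q^4$, whose gamma factors depend only
on $f$, $g$ and $\chi(-1)$. For small $\eps>0$, Stirling's formula then gives
\begin{equation}\label{FE}
|L(s)|\ll(\q|s|)^{4\eps}|L(1-\bar s)|,\qquad \Re(s)=1/2-\eps .
\end{equation}
The Mellin transform $\widetilde V(s)=\int_0^\infty V(x)x^{s-1}\dd x$ is entire, decays rapidly in
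vertical strips, and has $\widetilde V(1/2)>0$. For large $\Re(s)$,
$$
L(s)\widetilde V(s)=L(2s,\chi^2)\int_{1/2}^\infty S(N)N^{-s-1}\dd N .
$$
By Proposition \ref{prop} and Cauchy--Schwarz, this identity persists for $\Re(s)>1/2$, and its
right side is $O(r^{7/4}\q^\eps)$ on $\Re(s)=1/2+\eps$. Together with \eqref{FE}, this shows that
$$
L(s)\widetilde V(s)\widetilde V(1-s)\ll r^{7/4}\q^{5\eps}
$$
on both lines $\Re(s)=1/2\pm\eps$. The maximum principle gives the same bound at $s=1/2$, which is
Theorem \ref{main}. It remains to prove the proposition.

\subsection{Lifting to the group}
Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$, and write
$$
\nn(x)=\mat1x01,\qquad \ay(y)=\mat{y^{1/2}}00{y^{-1/2}},\qquad
\kk(\theta)=\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}.
$$
We use the Haar measure $y^{-2}\dd x\dd y\dd\theta$ in the coordinates
$h=\nn(x)\ay(y)\kk(\theta)$. For a function $\phi$ on $G$, let $\phi'(h)$ be the derivative of
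$\phi(h\kk(\theta))$ at $\theta=0$. The following lemma is proved in Section \ref{sec-lift}.

\begin{lemma}\label{lift}
There are a nonzero real $W\in C_c^\infty(1,2)$ and functions $\mathbf f,\mathbf g$ on
$\Gamma\backslash G$, all depending only on $f$ and $g$, such that
$\mathbf f,\mathbf g,\mathbf f',\mathbf g'$ are bounded and continuous, and
$$
\mathbf f(\nn(x)\ay(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx),\qquad
\mathbf g(\nn(x)\ay(y))=\sum_{n\ge1}\frac{\lambda_g(n)}{\sqrt n}W(ny)e(nx).
$$
\end{lemma}

We prove Proposition \ref{prop} with $V(x)=W(x)^2/x$.

\subsection{Restriction to residue classes}
For a bounded continuous function $\phi$ on $\Gamma\backslash G$ and a class $t$ modulo $m$, put
$$
\phi_{t,m}(h)=\frac1m\sum_{u\bmod m}e\left(-\frac{tu}m\right)\phi\big(\nn(u/m)h\big).
$$
This keeps the terms with $n\equiv t\pmod m$ in the Fourier series of $x\mapsto\phi(\nn(x)h)$.
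Parseval's identity on $\Z/m\Z$ gives
\begin{equation}\label{parseval}
\sum_{t\bmod m}|\phi_{t,m}(h)|^2\le\|\phi\|_\infty^2\qquad(h\in G).
\end{equation}

\begin{lemma}\label{law}
Let $\gamma=\smat abcd\in G$ with $a,d\in\Z$, $b\in m^{-1}\Z$ and $c\in m^2\Z$. Then
$$
\phi_{t,m}(\gamma h)=e(abt)\,\phi_{a^2t,m}(h).
$$
\end{lemma}

\begin{proof}
For $u\in\Z$ put $v=d(mb+ud)$. Then
$$
\nn(u/m)\,\gamma\,\nn(-v/m)=\mat{a+cu/m}{-c(b+ud/m)^2}{c}{d-cv/m}\in\Gamma,
$$
so $\phi(\nn(u/m)\gamma h)=\phi(\nn(v/m)h)$. Since $ad=1+bc\equiv1\pmod m$, the map $u\mapsto v$
permutes the classes modulo $m$, with inverse $u\equiv a^2v-amb$. Substituting this in the
definition of $\phi_{t,m}$ gives the claim.
\end{proof}

For bounded continuous functions $\phi,\psi$ on $\Gamma\backslash G$ we define
\begin{equation}\label{F}
F=F_{\phi,\psi}=\sum_{t\bmod\q}\chi(t)\,\phi_{t,\q}\,\overline{\psi_{t,r}} .
\end{equation}
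Note that the two moduli differ. By Lemma \ref{law}, $F(\gamma h)=\chi^2(d)F(h)$ for
$\gamma=\smat abcd\in\Gamma_0(\q^2)$. We denote constant terms by
$F^\circ(h)=\int_0^1F(\nn(x)h)\dd x$. Lemma \ref{lift} gives
\begin{equation}\label{FS}
F_{\mathbf f,\mathbf g}^\circ(\ay(y))
=\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)\chi(n)}nW(ny)^2=y\,S(1/y).
\end{equation}
The constant term is controlled by the next lemma, which is proved in Section \ref{sec-constant}.

\begin{lemma}\label{constant}
Let $\xi$ be an even nonprincipal character modulo $M$. Let $F$ be a bounded continuous function
on $G$ with $F(\gamma h)=\xi(d)F(h)$ for all $\gamma=\smat abcd\in\Gamma_0(M)$. Then
$$
\int_0^\pi\!\!\int_0^\infty|F^\circ(\ay(y)\kk(\theta))|^2\frac{\mathrm dy}{y^2}\dd\theta
\le\int_{\Gamma_0(M)\backslash G}|F|^2 .
$$
\end{lemma}

\subsection{Orthogonality}\label{orth}
In this subsection and the next, $\phi$ and $\psi$ are arbitrary continuous functions on
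$\Gamma\backslash G$ with $|\phi|,|\psi|\le1$, and $F=F_{\phi,\psi}$.

If a bounded continuous function $H$ on $G$ is left invariant under a subgroup $\Gamma'$ of finite
index in $\Gamma$, let $\langle H\rangle$ be its mean value on $\Gamma'\backslash G$. This does not
depend on the choice of $\Gamma'$. For $\sigma\in\SL_2(\mathbb Q)$ the group
$\sigma^{-1}\Gamma'\sigma$ is commensurable with $\Gamma$, and the invariance of Haar measure gives
\begin{equation}\label{invariance}
\langle H(\sigma\,\cdot)\rangle=\langle H\rangle .
\end{equation}

Write $F=\sum^*_{j\bmod r}F_j$, where $F_j$ consists of the terms of \eqref{F} with
$t\equiv j\pmod r$. Each $F_j$ is invariant under $\Gamma(\q^2)$, by Lemma \ref{law}.
Since $\q\mid r^2$, the map $x\mapsto\chi(1+rx)$ is an additive character modulo $\q/r$. Thus
\begin{equation}\label{linear}
\chi(1+rx)=e(\alpha rx/\q)\qquad(x\in\Z)
\end{equation}
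for some integer $\alpha$, and $p\nmid\alpha$ because $\chi$ is primitive. Fix an integer $j$
prime to $p$, choose $\bar\jmath$ with $j\bar\jmath\equiv1\pmod\q$, and put
$\beta=\alpha\bar\jmath$. For $t\equiv j\pmod r$ we have
$$
\chi(t)=\chi(j)\chi(\bar\jmath t)=c_j\,e(\beta t/\q),\qquad c_j=\chi(j)e(-\alpha/\q).
$$
Moreover $e(\beta t/\q)\phi_{t,\q}(h)=\phi_{t,\q}(\nn(\beta/\q)h)$, and the sum of $\phi_{t,\q}$
over these $t$ is $\phi_{j,r}$. Hence
\begin{equation}\label{Fj}
F_j(h)=c_j\,\phi_{j,r}\big(\nn(\beta/\q)h\big)\,\overline{\psi_{j,r}(h)},\qquad|c_j|=1 .
\end{equation}

Now let $\sigma=\smat10{\q r}1$. Then
$$
\nn(\beta/\q)\,\sigma=\mat{1+\beta r}{-\beta^2\delta/r}{\q r}{1-\beta r}\nn(\beta/\q).
$$
Lemma \ref{law} with $m=r$ applies both to the matrix displayed on the right and to $\sigma$.
It gives
$$
F_j(\sigma h)=e(-\beta^2j\delta/r)F_j(h)=e(-\alpha^2\bar\jmath\delta/r)F_j(h).
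$$
By \eqref{invariance}, $\langle F_j\overline{F_{j'}}\rangle$ therefore vanishes unless
$j\equiv j'\pmod{r/\delta}$. A class modulo $r/\delta$ contains $\delta$ classes modulo $r$, so
\begin{equation}\label{orthogonal}
\langle|F|^2\rangle\le\delta\sideset{}{^*}\sum_{j\bmod r}\langle|F_j|^2\rangle .
\end{equation}

\subsection{Points and lines}\label{points}
Let $X$ be the set of vectors in $(\Z/r\Z)^2$ that are nonzero modulo $p$, and let $\tau$ be the
divisor function. The following estimate is proved in Section \ref{sec-incidence}.

\begin{lemma}\label{incidence}
Suppose that $A,B:X\to[0,\infty)$ satisfy $\sum^*_{t\bmod r}A(t\bv)\le1$ and
$\sum^*_{t\bmod r}B(t\bv)\le1$ for all $\bv\in X$. Then, for every $\ell\in\Z/r\Z$,
$$
\sum_{\substack{\bu,\bv\in X\\ \det(\bv,\bu)=\ell}}A(\bu)B(\bv)\le\big(8r^3\tau(r)\big)^{1/2}.
$$
\end{lemma}

Keep $j$ and $\beta$ as above, and put $\omega=\ay(r^{-2})\in\SL_2(\mathbb Q)$. Then
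\begin{equation}\label{omega}
\omega\mat abcd=\mat a{b/r^2}{cr^2}d\omega,\qquad \nn(\beta/\q)\,\omega=\omega\,\nn(\beta\delta).
\end{equation}
Fix $h\in G$. Suppose that the first rows of $\gamma,\gamma'\in\Gamma$ reduce modulo $r$ to $\bv$
and $t\bv$, where $t$ is a unit. Then the first row of $\gamma'\gamma^{-1}$ reduces to $(t,0)$.
By \eqref{omega}, Lemma \ref{law} applies to $\omega\gamma'\gamma^{-1}\omega^{-1}$ with $m=r$, and
gives
\begin{equation}\label{row}
|\phi_{j,r}(\omega\gamma'h)|=|\phi_{t^2j,r}(\omega\gamma h)| .
\end{equation}
The same holds for $\psi$. The case $t=1$ shows that we may define functions on $X$ by
$$
A(\bv)=\tfrac14|\phi_{j,r}(\omega\gamma h)|^2,\qquad B(\bv)=\tfrac14|\psi_{j,r}(\omega\gamma h)|^2,
$$
where $\gamma\in\Gamma$ is any matrix whose first row reduces to $\bv$. A unit modulo a prime power
has at most four square roots. So, by \eqref{row} and \eqref{parseval}, $A$ and $B$ satisfy the
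hypothesis of Lemma \ref{incidence}.

If the rows of $\gamma$ reduce to $\bv$ and $\bw$, then the first row of $\nn(\beta\delta)\gamma$
reduces to $\bu=\bv+\beta\delta\bw$. By \eqref{Fj} and \eqref{omega},
$$
|F_j(\omega\gamma h)|^2=16A(\bu)B(\bv),\qquad\det(\bv,\bu)=\beta\delta .
$$
For a given $\bv$, the possible second rows are $\bw_0+x\bv$ with $x$ modulo $r$, and $\bu$
determines $x$ modulo $r/\delta$. Thus each pair $(\bu,\bv)$ arises from at most $\delta$ elements
of $\Gamma(r)\backslash\Gamma=\SL_2(\Z/r\Z)$. This group has order $r^3(1-p^{-2})$, so
Lemma \ref{incidence} yields
$$
\frac1{[\Gamma:\Gamma(r)]}\sum_{\gamma\in\Gamma(r)\backslash\Gamma}|F_j(\omega\gamma h)|^2
\ll\delta r^{-3/2}\log r,
$$
uniformly in $h$. By \eqref{invariance}, the mean value of the left side is
$\langle|F_j|^2\rangle$. With \eqref{orthogonal} we obtain
\begin{equation}\label{norm}
\langle|F|^2\rangle\ll\delta^2r^{-1/2}\log r .
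\end{equation}

\subsection{Conclusion}
The volume of $\Gamma_0(\q^2)\backslash G$ is $O(\q^2)$, and $\q^2\delta^2=r^4$. Hence
Lemma \ref{constant} and \eqref{norm} show that
\begin{equation}\label{final}
\int_0^\pi\!\!\int_0^\infty|F^\circ_{\phi,\psi}(\ay(y)\kk(\theta))|^2\frac{\mathrm dy}{y^2}\dd\theta
\ll\|\phi\|_\infty^2\|\psi\|_\infty^2\,r^{7/2}\log r
\end{equation}
for all bounded continuous $\phi,\psi$ on $\Gamma\backslash G$. To remove the integral over
$\theta$, we apply the inequality $|U(0)|^2\ll\int_0^\pi(|U|^2+|U'|^2)$ to
$U(\theta)=F^\circ_{\mathbf f,\mathbf g}(\ay(y)\kk(\theta))$. Left and right translations commute,
so $F_{\mathbf f,\mathbf g}'=F_{\mathbf f',\mathbf g}+F_{\mathbf f,\mathbf g'}$. Using \eqref{FS},
and \eqref{final} for the pairs $(\mathbf f,\mathbf g)$, $(\mathbf f',\mathbf g)$ and
$(\mathbf f,\mathbf g')$, we find
$$
\int_0^\infty|S(N)|^2\frac{\mathrm dN}{N^2}
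=\int_0^\infty|F^\circ_{\mathbf f,\mathbf g}(\ay(y))|^2\frac{\mathrm dy}{y^2}\ll r^{7/2}\log r .
$$
This is Proposition \ref{prop}. \qed

\section{Proof of Lemma \ref{lift}}\label{sec-lift}

Let $k$ be the weight of $f$, with $k=0$ for a Maass form. For $h=\smat abcd\in G$ put
$f_0(h)=(ci+d)^{-k}f(h\cdot i)$. This is a cusp form on $\Gamma\backslash G$, so it is bounded, and
so are its derivatives along left invariant vector fields (see \cite{Bor}). Its Fourier expansion is
$$
f_0(\nn(x)\ay(y))=\sum_{n\ne0}\frac{\lambda_f(|n|)}{\sqrt{|n|}}W_f(ny)e(nx).
$$
For $y>0$, the function $W_f(y)$ is a nonzero multiple of $y^{k/2}e^{-2\pi y}$ in the holomorphic
case, and of $y^{1/2}K_{i\mu}(2\pi y)$ for a Maass form of eigenvalue $1/4+\mu^2$. Choose a nonzero
real $W\in C_c^\infty(1,2)$ whose support avoids the isolated zeros of $W_fW_g$. Then $W/W_f$,
extended by zero, lies in $C_c^\infty(\R)$. It therefore equals $\int_\R\eta(t)e(ty)\dd t$ for a
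Schwartz function $\eta$. Define
$$
\mathbf f(h)=\int_\R\eta(t)f_0(h\nn(t))\dd t .
$$
This function is bounded, continuous and left $\Gamma$-invariant. It has the required expansion,
because $\nn(x)\ay(y)\nn(t)=\nn(x+ty)\ay(y)$. Finally, writing
$h\kk(\theta)\nn(t)=h\nn(t)\cdot\nn(-t)\kk(\theta)\nn(t)$, we see that the $\theta$-derivative of
$f_0(h\kk(\theta)\nn(t))$ is $O(1+t^2)$, uniformly in $h$ and $\theta$. Hence $\mathbf f'$ exists
and is bounded and continuous. The same construction gives $\mathbf g$. \qed

\section{Proof of Lemma \ref{constant}}\label{sec-constant}

Let $\Gamma_\infty=\{\pm\nn(x):x\in\Z\}$ and $Y>1$. Let $\Phi$ equal $F^\circ$ where
$1/Y\le y\le Y$, and zero elsewhere. Then $\Phi$ is bounded, left invariant under $\pm\nn(x)$ for
all real $x$, and compactly supported on $\Gamma_\infty\backslash G$. Put
$$
P(h)=\sum_{\gamma=\smat abcd\in\Gamma_\infty\backslash\Gamma_0(M)}\overline{\xi(d)}\,\Phi(\gamma h).
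$$
The number of nonzero terms is bounded independently of $h$. So $P$ is bounded, and it transforms
under $\Gamma_0(M)$ in the same way as $F$.

The nontrivial cosets correspond to coprime pairs $(c,d)$ with $c>0$ and $M\mid c$. For these,
$\gamma=\nn(a/c)w_c\nn(d/c)$ with $w_c=\smat0{-1/c}c0$. Grouping the $d$ into classes modulo $c$,
we get
$$
P^\circ(h)=\Phi(h)+\sum_{\substack{c>0\\M\mid c}}
\bigg(\;\sideset{}{^*}\sum_{d\bmod c}\overline{\xi(d)}\bigg)\int_\R\Phi(w_c\nn(x)h)\dd x=\Phi(h),
$$
since $\xi$ is not principal. For $H=F$ and for $H=P$, unfolding now gives
$$
\int_{\Gamma_0(M)\backslash G}H\overline P=\int_{\Gamma_\infty\backslash G}H^\circ\,\overline\Phi
=\int_{\Gamma_\infty\backslash G}|\Phi|^2=:J .
$$
By Cauchy--Schwarz, $J^2\le J\int_{\Gamma_0(M)\backslash G}|F|^2$. The lemma follows on letting
$Y\to\infty$. \qed

\section{Incidences}\label{sec-incidence}

Here we prove Lemma \ref{incidence}. The units modulo $r$ act freely on $X$, with
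$r(1+1/p)\le2r$ orbits, and $A$ and $B$ have mass at most $1$ on each orbit. Therefore
$$
\sum_{\bu}A(\bu)\le2r,\qquad\sum_{\bv}B(\bv)^2\le\sum_{\bv}B(\bv)\le2r .
$$
If $T$ denotes the sum in the lemma, Cauchy--Schwarz in $\bv$ gives
$$
T^2\le2r\sum_{\bu,\bu'}A(\bu)A(\bu')\,\nu(\bu,\bu'),
$$
where $\nu(\bu,\bu')$ is the number of $\bv$ with $\det(\bv,\bu)=\det(\bv,\bu')=\ell$.

Fix $\bu$. After a linear change of coordinates of determinant one, we may assume $\bu=(0,1)$.
For $\bu'=(x,y)$, the conditions on $\bv=(v_1,v_2)$ read $v_1=\ell$ and $xv_2=\ell(y-1)$. Thus
$\nu(\bu,\bu')\le\gcd(x,r)$. This bound is constant on the orbit of $\bu'$, and each orbit has
$\varphi(r)\ge r/2$ elements. Hence
$$
\sum_{\bu'}A(\bu')\nu(\bu,\bu')\le\frac1{\varphi(r)}\sum_{x,y\bmod r}\gcd(x,r)
\le2\sum_{x\bmod r}\gcd(x,r)\le2r\tau(r).
$$
Summing over $\bu$ with weight $A(\bu)$, we conclude that $T^2\le8r^3\tau(r)$. \qed

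\end{document}
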